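\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cIH}{\mathcal{IH}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SSYT}{\mathrm{SSYT}}
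\newcommand{\PP}{\mathrm{PP}}
\newcommand{\DIST}{\mathrm{DIST}}
\newcommand{\DUSTPAN}{\mathrm{DUSTPAN}}
\newcommand{\Forest}{\mathrm{Forest}}
\newcommand{\Tree}{\mathrm{Tree}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\median}{median}

\title{A short route to the limit laws for $q$-hook formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Billey--Swanson classified, in several regimes, the limit laws for the
coefficients of the $q$-hook formulas that count semistandard tableaux,
boxed plane partitions, and linear extensions of forests. Their proof
estimates cumulants of all orders, one regime at a time. We derive the
whole classification from one elementary comparison: when the denominators
are small relative to the standard deviation, a factor
$[\alpha]_q/[\beta]_q$ may be replaced by an independent uniform random
variable of width $\sqrt{\alpha^2-\beta^2}$. What remains for each family
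is a short lower bound on the variance. The method also removes the
restrictions on the regimes, so we obtain all limit laws for semistandard
tableaux and for forests.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hook formulas count tableaux, plane partitions, and linear extensions of
forests by quotients of products of integers. Replacing each integer
$\alpha$ by $[\alpha]_q=(1-q^\alpha)/(1-q)$ gives the generating function
of a natural statistic. On a uniformly random object, this statistic is
therefore a random variable $\cX$ with
\begin{equation}\label{eq:form}
  \bE[q^{\cX}] = \mathrm{const}\cdot q^{\nu}
  \prod_{j\in J}\frac{[\alpha_j]_q}{[\beta_j]_q}
\end{equation}
for a finite set $J$ and integers $\nu\geq0$ and
$\alpha_j\geq\beta_j\geq 1$. See Table~\ref{tab:formulas}. One wants to know
when a sequence of standardized variables $\cX^*=(\cX-\bE\cX)/\sigma$
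converges in distribution, and to what. Here $\sigma$ is the standard
deviation of $\cX$, which we always assume to be positive.

Billey--Konvalinka--Swanson \cite{BKS} answered this for standard tableaux.
Billey--Swanson \cite{BS} then treated the three families in
Table~\ref{tab:formulas} and found uncountably many limit laws. Their
classification consists of Theorems~1.8, 1.11, 1.13, 1.14, and~1.15 of
\cite{BS}. Its proof uses the Bernoulli number formula for cumulants from
\cite{CWW,HZ}, asymptotics for every cumulant in each regime, the method of
moments, and two converses to that method.

We give a short proof of all five theorems and of their corollaries on
closures. The only outside inputs are the product formulas themselves and
textbook facts about characteristic functions. The strategy is to attach
to \eqref{eq:form} the \emph{widths}
\begin{equation}\label{eq:widths}
  \gamma_j=\sqrt{\alpha_j^2-\beta_j^2},
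  \qquad\text{which satisfy}\qquad
  \alpha_j-\beta_j\leq\gamma_j\leq\alpha_j,
\end{equation}
and to compare $\cX$ with a sum of independent uniform variables of these
widths. The cancellation between numerator and denominator, which is the
main difficulty in \cite{BS}, then takes place inside each factor and is
handled once for all three families.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Objects & Statistic & Index set $J$ & $\alpha$ & $\beta$\\
\midrule
semistandard tableaux & rank & $1\leq i<j\leq m$
  & $\lambda_i-\lambda_j+j-i$ & $j-i$\\
plane partitions & size & $i\leq a,\ j\leq b$ & $c+i+j-1$ & $i+j-1$\\
linear extensions & maj, inv & $u\in P\setminus C$ & $w(u)$ & $h_u$\\
\bottomrule
\end{tabular}
\medskip
\caption{The three instances of \eqref{eq:form}. See
Section~\ref{ssec:formulas} for the formulas and Lemma~\ref{lem:forest}
for the labeling $w$.}
\label{tab:formulas}
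\end{table}

\subsection{Uniform sums}

All limits are taken along a sequence whose index is suppressed. For a
family $\vx$ of real numbers, $|\vx|$ is its $2$-norm and $|\vx|_\infty$ is
its supremum norm, and we set $\widehat{\vx}=\sqrt{12}\,\vx/|\vx|$. When we
speak of \emph{pointwise convergence} of finite nonnegative families, we
first sort them into weakly decreasing order and pad them with zeros.

Let $\cU_1,\cU_2,\ldots$ be independent and uniform on
$[-\frac12,\frac12]$. If $|\vt|<\infty$, then $\cS_{\vt}=\sum_j t_j\cU_j$
converges in $L^2$ and has variance $|\vt|^2/12$, so
$\cS_{\vt}^*=\cS_{\widehat{\vt}}$. When $\vt$ consists of $M$ ones,
$\cS_{\vt}^*$ has the standardized Irwin--Hall law $\cIH_M^*$.

\begin{Definition}[{\cite{BS}}]
Give $\bfP=\{\vt : t_1\geq t_2\geq\cdots\geq0,\ |\vt|^2\leq12\}$ the
topology of pointwise convergence. For $\vt\in\bfP$, the \emph{DUSTPAN
distribution} $\Phi(\vt)$ is the law of the independent sum
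\[ \cS_{\vt}+\cN\bigl(0,\,1-|\vt|^2/12\bigr). \]
Let $\bfM_{\DUSTPAN}=\Phi(\bfP)$. Every set of laws carries the L\'evy
metric, which metrizes convergence in distribution, denoted $\Rightarrow$.
\end{Definition}

\begin{Theorem}[{\cite[Thm.~1.15]{BS}}]\label{thm:homeo}
The space $\bfP$ is compact, and $\Phi\colon\bfP\to\bfM_{\DUSTPAN}$ is a
homeomorphism.
\end{Theorem}

The following comparison is the new ingredient.

\begin{Theorem}\label{thm:compare}
Let $\cX$ be a sequence of random variables of the form \eqref{eq:form}
with $|\beta|_\infty=o(|\gamma|)$. Then $\cX^*$ converges in distribution
if and only if $\widehat\gamma$ converges pointwise to some $\vt$, and the
limit is then $\Phi(\vt)$. In particular, $\cX^*\Rightarrow\cN(0,1)$ if and
only if $|\gamma|_\infty=o(|\gamma|)$.
\end{Theorem}

\begin{Remark}
Some parts of \cite{BS} already have other proofs.
Johnston--Kabluchko--Prochno \cite[Prop.~3.1]{JKP} proved
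Theorem~\ref{thm:homeo} by characteristic functions, and
Section~\ref{ssec:homeo} is a condensed form of their argument. Asymptotic
normality under the condition $|\alpha|_\infty=o(\sigma)$ follows, with a
rate, from work of Michelen--Sahasrabudhe \cite{MS}; see also
\cite{HST,RT}. This is explained in \cite[\S1]{BScgf}, which also reproves
asymptotic normality for plane partitions. Those criteria concern only the
normal limit, whereas Theorem~\ref{thm:compare} treats normal and
non-normal limits together.
\end{Remark}

\subsection{Tableaux and plane partitions}

Let $\cX_{\lambda;m}$ be the \emph{rank} $\sum_{u\in\lambda}(T(u)-1)$ of a
uniformly random semistandard tableau $T$ of shape
$\lambda=(\lambda_1\geq\cdots\geq\lambda_m\geq0)$ with entries at most $m$.
Deleting columns of length $m$ only shifts the rank, so we assume
$\lambda_m=0$. The \emph{distance multiset} of a weakly decreasing vector
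$\vt\in\bR^m$ is $\Delta\vt=(t_i-t_j)_{i<j}$. As in \cite{BS}, put
\[ \bfM_{\DIST}
   =\{\cS_{\Delta\vt}^* : m\geq2,\ 1=t_1\geq\cdots\geq t_m=0\}. \]
We measure the size of $\lambda$ by its total deviation from a median part,
\[ \dev(\lambda)=\min_{1\leq j\leq m}\ \sum_{i=1}^m|\lambda_i-\lambda_j|
   \ \geq\ \lambda_1. \]

\begin{Theorem}\label{thm:ssyt}
Consider a sequence of pairs $(\lambda,m)$ with $\lambda_m=0$.
\begin{enumerate}
\item[(i)] Suppose $\dev(\lambda)\to\infty$. Then $\cX_{\lambda;m}^*$
converges in distribution if and only if $\widehat{\Delta\lambda}$
converges pointwise, and $\cX_{\lambda;m}^*\Rightarrow\cN(0,1)$ if and only
if $m\to\infty$. If $m$ is bounded, convergence is equivalent to pointwise
convergence of $\Delta\lambda/\lambda_1$ to some $\vd$, and the limit is
$\cS_{\vd}^*\in\bfM_{\DIST}$.
\item[(ii)] If $\dev(\lambda)=M$ is constant and $m\to\infty$, then
$\cX_{\lambda;m}^*\Rightarrow\cIH_M^*$.
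\end{enumerate}
\end{Theorem}

Part (i) is \cite[Thm.~1.8]{BS} with the hypothesis
$\lambda_1/m^3\to\infty$ weakened.\footnote{For unbounded $m$, the distances
have to be normalized in the $2$-norm, as they are in the detailed
statement \cite[Thm.~4.5]{BS}. Dividing by $\lambda_1$ does not suffice. If
$m\to\infty$ and $\lambda/m^4$ alternates between $(2,0,\ldots,0)$ and
$(2,1,\ldots,1,0)$, then the limit is normal but $\Delta\lambda/\lambda_1$
does not converge.} Part (ii) supplies the one remaining regime.

Now let $\cX_{a\times b\times c}$ be the size of a uniformly random plane
partition in an $a\times b\times c$ box.

\begin{Theorem}[{\cite[Thm.~1.11]{BS}}]\label{thm:pp}
For a sequence of boxes, $\cX_{a\times b\times c}^*\Rightarrow\cN(0,1)$ if
and only if $\median\{a,b,c\}\to\infty$. If $ab\to M<\infty$ and
$c\to\infty$, then $\cX_{a\times b\times c}^*\Rightarrow\cIH_M^*$.
\end{Theorem}

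Let $\bfM_{\SSYT}$ and $\bfM_{\PP}$ be the sets of laws of all
$\cX_{\lambda;m}^*$ and all $\cX_{a\times b\times c}^*$. Let
$\bfM_{\epsilon\SSYT}\subset\bfM_{\SSYT}$ come from the pairs with
$\lambda_1/m^3>(m+\sum_i\lambda_i)^\epsilon$. We take $0<\epsilon<1$, since
there are no such pairs for $\epsilon\geq1$.

\begin{Corollary}\label{cor:ssyt}
The set of limit points of $\bfM_{\SSYT}$, and also of
$\bfM_{\epsilon\SSYT}$, is $\bfM_{\DIST}\cup\{\cN(0,1)\}$. The set of limit
points of $\bfM_{\PP}$ is $\{\cIH_M^*:M\geq1\}\cup\{\cN(0,1)\}$. Each of
the three spaces has compact closure and contains none of its limit points.
\end{Corollary}

This contains \cite[Cor.~1.9 and~1.12]{BS}, and the case of $\bfM_{\SSYT}$
solves \cite[Problem~1.10]{BS}.

\subsection{Forests}

Let $P$ be a rooted forest with $n$ vertices, viewed as a poset in which
the roots are maximal. Its hook lengths are $h_u=\#\{x\in P:x\leq u\}$. Let
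$\cX_P$ have generating function proportional to
\begin{equation}\label{eq:forest}
  \frac{[1]_q[2]_q\cdots[n]_q}{\prod_{u\in P}[h_u]_q}.
\end{equation}
Fix any longest chain $C$ in $P$, and write $r=\#C$ and $k=n-r$. The
\emph{elevation} of $u\in P\setminus C$ is $e_u=\#\{v\in C:u\not\leq v\}$,
and $\ve=(e_u)_{u\in P\setminus C}$. A \emph{standardized tree} is a tree
whose root has two or more children. Adjoining a maximum element to a
forest does not change \eqref{eq:forest}, and neither does deleting one.
Hence every nonconstant $\cX_P$ comes from a standardized tree.

\begin{Theorem}\label{thm:forest}
Consider a sequence of forests $P$ with $n\to\infty$.
\begin{enumerate}
\item[(i)] If $k/n^{2/3}\to\infty$, then $\cX_P^*\Rightarrow\cN(0,1)$.
\item[(ii)] Suppose each $P$ is a standardized tree, and let $\sigma$ be
the standard deviation of $\cX_P$. Then $\cX_P^*$ converges in distribution
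if and only if $\ve/\sigma$ converges pointwise to some $\vt$. In that case
$\vt\in\bfP$ and the limit is $\Phi(\vt)$.
\item[(iii)] If each $P$ is a standardized tree and $k=o(n^{2/3})$, then
\textup{(ii)} holds with $\widehat{\ve}$ in place of $\ve/\sigma$.
\end{enumerate}
\end{Theorem}

Part (i) contains \cite[Thm.~1.13]{BS}, which assumes $\liminf k/n>0$.
Part (iii) contains \cite[Thm.~1.14]{BS}, which assumes $k=o(n^{1/2})$.
Part (ii) has no hypothesis on $k$, so it covers the range between
$n^{1/2}$ and $n^{11/12}$ left open in \cite[\S6]{BS}.
Example~\ref{ex:sharp} shows that the exponent $2/3$ is sharp in both (i)
and (iii).

Let $\bfM_{\Forest}$ be the set of laws of all $\cX_P^*$, and let
$\bfM_{\epsilon\Tree}$ come from the standardized trees with
$k<n^{1/2-\epsilon}$. We take $0<\epsilon<\frac12$, so that such trees
exist. The case of $\bfM_{\epsilon\Tree}$ below is \cite[Cor.~1.17]{BS}.

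\begin{Corollary}\label{cor:forest}
The set of limit points of $\bfM_{\Forest}$, and also of
$\bfM_{\epsilon\Tree}$, is $\bfM_{\DUSTPAN}$. Each of the two spaces has
compact closure and contains none of its limit points.
\end{Corollary}

\subsection{Organization}

Section~\ref{sec:background} recalls the product formulas and a few
elementary facts. Theorems~\ref{thm:homeo} and~\ref{thm:compare} are proved
in Section~\ref{sec:sums}. They are applied to tableaux and plane
partitions in Section~\ref{sec:ssyt} and to forests in
Section~\ref{sec:forests}. Section~\ref{sec:future} poses two questions.

\section{Background}\label{sec:background}

\subsection{Product formulas}\label{ssec:formulas}

Up to a power of $q$, the generating functions for rank on semistandard
tableaux and for size on boxed plane partitions are, respectively,
\begin{equation}\label{eq:products}
  \prod_{1\leq i<j\leq m}\frac{[\lambda_i-\lambda_j+j-i]_q}{[j-i]_q}
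  \qquad\text{and}\qquad
  \prod_{i=1}^a\prod_{j=1}^b\frac{[c+i+j-1]_q}{[i+j-1]_q}.
\end{equation}
These are the $q$-Weyl dimension formula and MacMahon's formula; see
\cite[\S7.21]{EC2}. By Bj\"orner--Wachs \cite[Thm.~1.1--1.2]{BW}, the
quotient \eqref{eq:forest} is, up to a power of $q$, the generating
function for the major index on the linear extensions of a labeled forest.
The same holds for the inversion number when the labeling is regular.

\subsection{Characteristic functions}

Write $\phi_{\cX}(s)=\bE[e^{\ii s\cX}]$ for $s\in\bR$. By L\'evy's
continuity theorem \cite[Thm.~26.3]{Bil}, a sequence of laws converges to a
given law exactly when the characteristic functions converge at every $s$
to the characteristic function of that law. The characteristic function of
$\cU_1$ is
\[ \psi(s)=\frac{\sin(s/2)}{s/2}=1-\frac{s^2}{24}+O(s^4). \]
The next lemma is well known; see \cite{CWW} and \cite[\S2]{BScgf}.

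\begin{Lemma}\label{lem:cf}
If $\cX$ satisfies \eqref{eq:form}, then $12\sigma^2=|\gamma|^2$ and
\[ \phi_{\cX^*}(s)
   =\prod_{j\in J}\frac{\psi(\alpha_js/\sigma)}{\psi(\beta_js/\sigma)} \]
whenever no denominator vanishes.
\end{Lemma}

\begin{proof}
Substitute $q=e^{\ii s}$ in \eqref{eq:form} and use
$1-e^{\ii x}=-\ii xe^{\ii x/2}\psi(x)$. For some real $\mu$ we get
$\phi_{\cX-\mu}(s)=\prod_j\psi(\alpha_js)/\psi(\beta_js)$, where the
constant factor is determined by letting $s\to0$. The right side is
$1-|\gamma|^2s^2/24+O(s^4)$, so $\cX$ has mean $\mu$ and variance
$|\gamma|^2/12$.
\end{proof}

We compare products by the inequality
\begin{equation}\label{eq:prod}
  \Bigl|\prod_j(z_j+\eta_j)-\prod_jz_j\Bigr|
  \leq\prod_j(1+|\eta_j|)-1
  \leq\exp\Bigl(\sum_j|\eta_j|\Bigr)-1
  \qquad(|z_j|\leq1).
\end{equation}
It follows by expanding the first product, and it passes to convergent
infinite products.

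\subsection{Sequences and limit points}

\begin{Remark}\label{rem:perturb}
Let $\vx,\vy$ be sequences of finite nonnegative families, with $\vx$ and
$\vy$ indexed by the same set at each step. Sorting does not increase
distances in the supremum norm. So if $|\vx-\vy|_\infty\to0$, then $\vx$
converges pointwise if and only if $\vy$ does, and the limits agree. Also,
$|\vx-\vy|=o(|\vx|)$ implies $|\vy|\sim|\vx|$, and hence
$|\widehat{\vx}-\widehat{\vy}|\to0$.
\end{Remark}

\begin{Remark}\label{rem:closure}
Let $\bfM$ be a set of finitely supported laws and let
$\bfL\subset\bfM_{\DUSTPAN}$. These sets are disjoint, because every
DUSTPAN distribution has a density. Suppose that
\begin{enumerate}
\item[(a)] every sequence of distinct elements of $\bfM$ has a subsequence
converging to an element of $\bfL$, and
\item[(b)] $\bfL\subset\overline{\bfM}$.
\end{enumerate}
Then $\overline{\bfM}$ is compact by (a), and $\bfL$ is exactly the set of
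limit points of $\bfM$. Thus Corollaries~\ref{cor:ssyt}
and~\ref{cor:forest} reduce to checking (a) and (b).
\end{Remark}

\section{Limit laws related to uniform sums}\label{sec:sums}

\subsection{The DUSTPAN parameterization}\label{ssec:homeo}

The characteristic function of $\Phi(\vt)$ is
\[ \phi_{\vt}(s)=e^{-(12-|\vt|^2)s^2/24}\prod_{j\geq1}\psi(t_js). \]
Write $\vt^K=(t_1,\ldots,t_K,0,0,\ldots)$.

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
The conditions $t_j\geq t_{j+1}$ and $t_1^2+\cdots+t_j^2\leq12$ are closed,
so $\bfP$ is a compact subset of the metrizable space
$[0,\sqrt{12}]^{\mathbb{N}}$. It is therefore enough to show that $\Phi$ is
continuous and injective.

Fix $s$. We pass from $\phi_{\vt}(s)$ to $\phi_{\vt^K}(s)$ by replacing
$\psi(t_js)$ with $e^{-t_j^2s^2/24}$ for each $j>K$. We have
$|\psi(x)-e^{-x^2/24}|\leq Ax^4$ on $\bR$ for an absolute constant $A$.
Moreover, $t_j^2\leq12/j$ gives $\sum_{j>K}t_j^4\leq144/K$. By
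\eqref{eq:prod},
\[ |\phi_{\vt}(s)-\phi_{\vt^K}(s)|\leq\exp(144As^4/K)-1. \]
Thus $\vt\mapsto\phi_{\vt}(s)$ is a uniform limit of continuous functions
on $\bfP$, and $\Phi$ is continuous by L\'evy's theorem.

The series $\sum_j|1-\psi(t_js)|$ converges locally uniformly in $s$, so
every tail of the infinite product is continuous and vanishes only where
one of its factors does. Hence the least positive zero of $\phi_{\vt}$ is
$2\pi/t_1$, and there is no zero if $t_1=0$. This recovers $t_1$ from
$\phi_{\vt}$. Dividing by $\psi(t_1s)$ and extending by continuity, we
recover $t_2$ in the same way, and so on. Thus $\Phi$ is injective.
\end{proof}

The next statement gives \cite[Cor.~1.16]{BS}, by the same construction as
in that paper.

\begin{Corollary}\label{cor:dense}
The laws $\cS_{\vt}^*$ with $\vt$ finite are dense in $\bfM_{\DUSTPAN}$.
\end{Corollary}

\begin{proof}
Given $\vt\in\bfP$, append $K$ equal entries to $(t_1,\ldots,t_K)$ so that
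the squared norm becomes $12$. The new entries are at most $\sqrt{12/K}$,
so these families converge pointwise to $\vt$. Now apply $\Phi$.
\end{proof}

\subsection{Comparison with a uniform sum}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Fix $s\neq0$, and put $x_j=(\gamma_js/\sigma)^2$ and
$y_j=(\beta_js/\sigma)^2$. Since $12\sigma^2=|\gamma|^2$, we have
\[ \sum_jx_j=12s^2,\qquad \max_jy_j\to0,\qquad
   x_j+y_j=(\alpha_js/\sigma)^2. \]
We may assume that all $y_j\leq1$. Since $\psi$ is even and entire,
$F(x)=\psi(\sqrt x)$ is entire. It is positive on $[0,1]$, and $F(0)=1$. By
Lemma~\ref{lem:cf},
\[ \phi_{\cX^*}(s)=\prod_j\frac{F(x_j+y_j)}{F(y_j)},
   \qquad\text{while}\qquad
   \phi_{\widehat\gamma}(s)=\prod_jF(x_j). \]
The function
\[ G(x,y)=\frac{F(x+y)}{F(y)}-F(x) \]
is smooth on the rectangle $[0,12s^2]\times[0,1]$, and it vanishes when
$x=0$ and when $y=0$. So $G(x,y)=\int_0^x\!\int_0^y\partial_1\partial_2G$,
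and $|G(x,y)|\leq A_s\,xy$ on the rectangle, with $A_s$ depending only on
$s$. Therefore
\[ \sum_j|G(x_j,y_j)|\leq12s^2A_s\max_jy_j\to0. \]
Since $|F(x_j)|\leq1$, inequality \eqref{eq:prod} gives
$\phi_{\cX^*}(s)-\phi_{\widehat\gamma}(s)\to0$.

By L\'evy's theorem, $\cX^*$ converges in distribution if and only if
$\Phi(\widehat\gamma)$ does, and the limits agree. By
Theorem~\ref{thm:homeo}, $\Phi$ is a homeomorphism onto a closed set of
laws. So this happens exactly when $\widehat\gamma$ converges to some
$\vt\in\bfP$, and the limit is then $\Phi(\vt)$. The last assertion is the
case $\vt=\mathbf{0}$.
\end{proof}

\section{Limit laws related to semistandard tableaux}\label{sec:ssyt}

\subsection{Large deviation from the median and distance distributions}

Write $\delta=\Delta\lambda$, so $\delta_{ij}=\lambda_i-\lambda_j$. In the
first product of \eqref{eq:products} we have $\beta_{ij}=j-i<m$ and
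$\alpha_{ij}=\delta_{ij}+\beta_{ij}$. By \eqref{eq:widths},
\begin{equation}\label{eq:ssytwidths}
  \delta_{ij}\leq\gamma_{ij}\leq\delta_{ij}+m.
\end{equation}
The first bound below is obtained as in \cite[\S3.4]{BS}.

\begin{Lemma}\label{lem:ssyt}
We have $|\delta|^2\geq\frac12m\lambda_1^2$ and
$|\gamma|^2\geq|\delta|^2+\frac12m^2\dev(\lambda)$.
\end{Lemma}

\begin{proof}
For $1<j<m$ we have $\delta_{1j}+\delta_{jm}=\lambda_1$, so
$\delta_{1j}^2+\delta_{jm}^2\geq\lambda_1^2/2$. Summing over $j$ and adding
$\delta_{1m}^2=\lambda_1^2$ gives the first bound. For the second,
\[ |\gamma|^2-|\delta|^2
   =2\sum_{i<j}(j-i)\delta_{ij}
   =m\sum_{i<j}\delta_{ij}
   =\frac m2\sum_{j=1}^m\sum_{i=1}^m|\lambda_i-\lambda_j|
   \geq\frac{m^2}{2}\dev(\lambda). \]
The second equality holds because $\lambda_i$ has coefficient $m(m+1-2i)$
on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ssyt}(i)]
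By Lemma~\ref{lem:ssyt}, $|\beta|_\infty<m=o(|\gamma|)$, so
Theorem~\ref{thm:compare} applies. Since $|\delta|_\infty=\lambda_1$ and
$\delta$ has fewer than $m^2$ entries, the lemma also gives
\begin{equation}\label{eq:deltamax}
  12/m^2\leq|\widehat\delta|_\infty^2\leq24/m.
\end{equation}

We claim that $|\widehat\gamma-\widehat\delta|_\infty\to0$. By passing to
subsequences, it suffices to check this when $m$ is bounded and when
$m\to\infty$. If $m$ is bounded, \eqref{eq:ssytwidths} gives
$|\gamma-\delta|\leq m^2=o(|\gamma|)$, and Remark~\ref{rem:perturb}
applies. If $m\to\infty$, then
$|\gamma|_\infty\leq\lambda_1+m=o(|\gamma|)$ by Lemma~\ref{lem:ssyt}, so
$|\widehat\gamma|_\infty$ and $|\widehat\delta|_\infty$ both tend to $0$.
This proves the claim. Hence $\cX_{\lambda;m}^*$ converges if and only if
$\widehat\delta$ does, and the limit is $\Phi(\lim\widehat\delta)$. By
\eqref{eq:deltamax}, $\widehat\delta\to\mathbf{0}$ if and only if
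$m\to\infty$.

Finally, let $m$ be bounded. Then $\widehat\delta$ and
$\delta/\lambda_1=\widehat\delta/|\widehat\delta|_\infty$ lie in a fixed
finite-dimensional space, and each is a continuous function of the other.
So one converges if and only if the other does. If
$\delta/\lambda_1\to\vd$, the limit law is
$\Phi(\widehat{\vd})=\cS_{\vd}^*$. Along a subsequence $m$ is constant and
$\lambda/\lambda_1$ tends to some $\vt$. Then $\vd=\Delta\vt$, so
$\cS_{\vd}^*\in\bfM_{\DIST}$.
\end{proof}

\subsection{Plane partitions}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
By symmetry we may assume $a\leq b\leq c$. If $c\not\to\infty$, then some
box occurs infinitely often, and both sides of the stated equivalence fail.
So let $c\to\infty$. In the second product of \eqref{eq:products} there are
$ab$ widths, and
\[ \gamma_{ij}^2=c^2+2c(i+j-1)\in[c^2,5c^2]. \]
Thus $|\beta|_\infty/|\gamma|\leq2b/(c\sqrt{ab})\leq2/\sqrt c\to0$, and
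Theorem~\ref{thm:compare} applies. The ratio
$|\gamma|_\infty^2/|\gamma|^2$ lies between $1/(ab)$ and $5/(ab)$, so it
tends to $0$ if and only if the median $b$ tends to infinity. If $ab\to M$,
then eventually there are $M$ widths, each asymptotic to $c$, and the limit
is $\cIH_M^*$.
\end{proof}

\subsection{Bounded deviation from the median and the closures}

The next proof is needed only to go beyond the five theorems of \cite{BS}.

\begin{proof}[Proof of Theorem~\ref{thm:ssyt}(ii)]
Subtracting a suitable part of $\lambda$ from all of its parts gives a
weakly decreasing integer vector $\mu$ with $\Delta\mu=\Delta\lambda$ and
$\sum_i|\mu_i|=M$. Its zeros occupy an interval $p<i\leq p'$ with $p\leq M$
and $p'\geq m-M$. In \eqref{eq:products}, a pair of indices that both lie
in this interval contributes $1$. The pairs with exactly one index in the
interval telescope: for $i\leq p$ and for $j>p'$, respectively,
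\begin{align*}
  \prod_{p<j\leq p'}\frac{[\mu_i+j-i]_q}{[j-i]_q}
  &=\prod_{l=1}^{\mu_i}\frac{[p'-i+l]_q}{[p-i+l]_q},\\
  \prod_{p<i\leq p'}\frac{[-\mu_j+j-i]_q}{[j-i]_q}
  &=\prod_{l=1}^{-\mu_j}\frac{[j-p-1+l]_q}{[j-p'-1+l]_q}.
\end{align*}
Together they give $M$ factors of the form $[m+O(1)]_q/[O(1)]_q$. At most
$\binom M2$ pairs remain, and each gives a factor $[O(1)]_q/[O(1)]_q$ or
$[m+O(1)]_q/[m+O(1)]_q$.

Apply Lemma~\ref{lem:cf} to this shorter product. It gives
$12\sigma^2=Mm^2+O(m)$, so $m/\sigma\to\tau=\sqrt{12/M}$. It then shows
that the characteristic function of $\cX_{\lambda;m}^*$ tends to
$\psi(\tau s)^M$ whenever $\psi(\tau s)\neq0$. Characteristic functions of
standardized variables are $1$-Lipschitz, so the convergence extends from
this dense set to all $s$. The limit is the characteristic function of
$\cIH_M^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ssyt}]
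We check the conditions in Remark~\ref{rem:closure}. Only finitely many
pairs $(\lambda,m)$ have $m$ and $\dev(\lambda)$ below a given bound. So a
sequence of distinct laws in $\bfM_{\SSYT}$ has a subsequence that falls
under part (i) or part (ii) of Theorem~\ref{thm:ssyt}. In case (i) we may
further assume that $m\to\infty$, or that $m$ is constant and
$\lambda/\lambda_1$ converges. Taking $\vt=(1,0,\ldots,0)$ shows that
$\cIH_M^*\in\bfM_{\DIST}$, so (a) holds.

For (b), fix $1=t_1\geq\cdots\geq t_m=0$ and put
$\lambda_i=\lfloor Nt_i\rfloor$. The resulting laws lie in
$\bfM_{\epsilon\SSYT}$ for large $N$ and tend to $\cS_{\Delta\vt}^*$. The
closure also contains $\cN(0,1)=\lim_M\cIH_M^*$.

A sequence of distinct boxes with $a\leq b\leq c$ has $c\to\infty$, and it
has a subsequence on which $b\to\infty$ or $ab$ is constant. So
Theorem~\ref{thm:pp} gives (a) for $\bfM_{\PP}$. The boxes
$1\times M\times c$ and $c\times c\times c$ give (b).
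\end{proof}

\section{Limit laws related to forests}\label{sec:forests}

\subsection{Cancelling a longest chain}

As in \cite[\S5.1]{BS}, we pair numerators with hook lengths by means of an
order-preserving labeling. Here the labeling is chosen so that the factors
on $C$ cancel exactly. Inequality \eqref{eq:degree} below appears in
\cite[Lem.~5.2]{BS}, where it is proved by finding the extremal trees. We
obtain it by double counting.

\begin{Lemma}\label{lem:forest}
The quotient \eqref{eq:forest} can be written as
$\prod_{u\in P\setminus C}[w(u)]_q/[h_u]_q$ with integers $w(u)\geq h_u$,
in such a way that
\[ h_u\leq k,\qquad e_u\leq\gamma_u\leq e_u+k
   \qquad\text{for all }u\in P\setminus C, \]
and $|\gamma|\geq\frac12k^{3/2}$.
\end{Lemma}

\begin{proof}
The elements above any vertex of a forest form a chain. Since $C$ is a
longest chain, every element above an element of $C$ therefore lies in $C$.
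The order ideals $\{x:x\leq v\}$ for $v\in C$ are nested. Hence there is an
order-preserving bijection $w\colon P\to\{1,\ldots,n\}$ that maps each of
them onto an initial segment. Then $w(v)=h_v$ for all $v\in C$, which gives
the stated product.

Let $u\notin C$, and count the elements with label at most $w(u)$. An
element $v\in C$ is counted if and only if $u\not\leq v$, so exactly $e_u$
elements of $C$ are counted. At most $k$ elements outside $C$ are counted,
and they include all $h_u$ elements $x\leq u$. Thus
\[ e_u+h_u\leq w(u)\leq e_u+k. \]
This gives $h_u\leq w(u)$ and $h_u\leq k$, and with \eqref{eq:widths} it
gives the bounds on $\gamma_u$.

Next, $\sum_{u\in P}h_u=\sum_{x\in P}\#\{u:u\geq x\}$. On the right, the
terms with $x\in C$ are $1,\ldots,r$, and each of the other $k$ terms is at
most $r$. Therefore
\begin{equation}\label{eq:degree}
  \sum_{u\notin C}(w(u)-h_u)=\binom{n+1}2-\sum_{u\in P}h_u
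  \geq\binom{n+1}2-\binom{r+1}2-kr=\binom{k+1}2.
\end{equation}
Since $\gamma_u\geq w(u)-h_u$, the Cauchy--Schwarz inequality gives
$\sqrt k\,|\gamma|\geq\sum_{u\notin C}\gamma_u\geq k^2/2$.
\end{proof}

\subsection{Normal and DUSTPAN limits}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We use the product in Lemma~\ref{lem:forest}.

(i) Both $|\beta|_\infty$ and $|\gamma|_\infty$ are at most
$n=o(k^{3/2})=o(|\gamma|)$. Now apply Theorem~\ref{thm:compare}.

(ii) The root has a child outside $C$, whose elevation is $r-1$. So
$|\gamma|\geq r-1$. Also $k\leq k^{3/2}\leq2|\gamma|$, and hence
$n-1\leq3|\gamma|$. In particular $|\gamma|\to\infty$, so
\[ |\beta|_\infty\leq k\leq(2|\gamma|)^{2/3}=o(|\gamma|). \]
Thus Theorem~\ref{thm:compare} applies. Since
$\widehat\gamma=\gamma/\sigma$, we have
$|\widehat\gamma-\ve/\sigma|_\infty\leq k/\sigma\to0$. By
Remark~\ref{rem:perturb}, we may replace $\widehat\gamma$ with
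$\ve/\sigma$.

(iii) Here $|\gamma-\ve|\leq k^{3/2}=o(n)=o(|\gamma|)$. By
Remark~\ref{rem:perturb}, we may replace $\widehat\gamma$ with
$\widehat{\ve}$ instead.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
We again use Remark~\ref{rem:closure}. A sequence of distinct laws in
$\bfM_{\Forest}$ comes from standardized trees with $n\to\infty$. Since
$e_u\leq\gamma_u$, the families $\ve/\sigma$ lie in the compact space
$\bfP$. So Theorem~\ref{thm:forest}(ii) gives (a).

For (b) we use the trees of \cite[\S5.2]{BS}. Fix
$1=t_1\geq\cdots\geq t_k>0$. Start from a chain $v_0<\cdots<v_{r-1}$, and
for each $j$ attach a leaf below $v_{\lceil(r-1)t_j\rceil}$. This is a
standardized tree with elevations $\lceil(r-1)t_j\rceil$, and its law lies
in $\bfM_{\epsilon\Tree}$ for large $r$. By Theorem~\ref{thm:forest}(iii),
these laws tend to $\cS_{\vt}^*$ as $r\to\infty$. Such limits are dense in
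$\bfM_{\DUSTPAN}$ by Corollary~\ref{cor:dense}.
\end{proof}

\begin{Example}\label{ex:sharp}
Start from a chain with $r$ elements. Attach one leaf to the root and $k-1$
leaves to the second-lowest element. Then $\ve=(r-1,1,\ldots,1)$, and
\eqref{eq:forest} equals $[1]_q[2]_q\cdots[k]_q\,[n-1]_q$. If
$k\sim\theta n^{2/3}$ with $0<\theta<\infty$, then
$12\sigma^2\sim(1+\theta^3/3)n^2$. By Theorem~\ref{thm:forest}(ii), the
limit is $\Phi(t_1,0,0,\ldots)$ with $t_1^2=12/(1+\theta^3/3)$. This law is
not normal. It also differs from
$\Phi(\lim\widehat{\ve})=\Phi(\sqrt{12},0,0,\ldots)$. So neither (i) nor
(iii) extends to $k$ of order $n^{2/3}$.
\end{Example}

\section{Future work}\label{sec:future}

The hypothesis of Theorem~\ref{thm:compare} cannot be dropped: the quotient
$[2N]_q/[N]_q=1+q^N$ gives the same two-point law for every $N$. Our method
therefore does not determine the limit laws of arbitrary quotients of
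$q$-integers, which is \cite[Problem~1.19]{BS}. Two narrower questions seem
approachable.

\begin{Question}
The $q$-Weyl dimension formula has the form \eqref{eq:form} for every root
system. What are the analogues of $\dev(\lambda)$ and of
Corollary~\ref{cor:ssyt} in types $B$, $C$, and $D$?
\end{Question}

\begin{Question}
What is the best bound on the L\'evy distance between $\cX^*$ and
$\cS_\gamma^*$ in terms of $|\beta|_\infty/|\gamma|$?
\end{Question}

\end{document}
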